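\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Pinf}[1]{\Pi^{\mathrm{in}}_{#1}}
\newcommand{\Sinf}[1]{\Sigma^{\mathrm{in}}_{#1}}
\newcommand{\dSinf}[1]{d\text{-}\Sigma^{\mathrm{in}}_{#1}}
\newcommand{\dSX}[1]{d\text{-}\Sigma^{X}_{#1}}
\newcommand{\tv}[1]{[\![#1]\!]}
\DeclareMathOperator{\SR}{SR}

\begin{document}

\title{Exact Oracle Bounds in Computable Scott Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews, Gonzalez, and Zhu, extending work of Harrison-Trainor, showed that a $\Pinf\alpha$ Scott sentence of a computable structure can be made effective either by passing to level $2\alpha$ or by using a certain iterated jump as an oracle. They also showed that no smaller iterated jump suffices.

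We determine the whole trade-off between oracles and quantifiers. For every oracle $X$, we find the exact worst-case complexity of an $X$-computable Scott sentence for a computable structure with a Scott sentence of a given $\Pi$, $\Sigma$, or $d$-$\Sigma$ complexity. The worst case is attained by one structure that does not depend on $X$. We do the same for sentences that distinguish two computable structures, and we also treat non-computable Scott ranks.

In particular, the oracles that always compute $\Pinf2$ Scott sentences are exactly those above $\zero''$. At each higher computable successor level the iterated jump can be strictly lowered, and there is no least oracle. A single minimal cover of $\zero''$ computes a Scott sentence of optimal complexity for every computable structure.
\end{abstract}

\maketitle

{\small\noindent\textbf{\textit{Keywords-}} Scott sentences, Scott complexity, Back-and-forth relations, Turing degrees}

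\section{Introduction}

Infinitary logic can describe any countable structure up to isomorphism, and so it can express the difference between any two non-isomorphic ones. Such a description has two costs: the number of its quantifier alternations, and the information needed to list its conjunctions and disjunctions. Even for a computable structure, the two cannot always be minimized together. Alvir, Knight, and McCoy \cite{AKM} found a computable structure that has a $\Pinf2$ Scott sentence but no computable $\Pi_2$ Scott sentence. Alvir, Csima, and Harrison-Trainor \cite{ACHT} found one with no computable $\Sigma_4$ Scott sentence.

The strongest general results are due to Harrison-Trainor \cite{HT} at finite levels and to Andrews, Gonzalez, and Zhu \cite{AGZ} at all computable levels. Let $\gamma(\alpha)$ be the least ordinal with $\gamma(\alpha)+\alpha\geq2\alpha$. By \cite[Theorem 1.2]{AGZ}, a computable structure with a $\Pinf\alpha$ Scott sentence has a computable $\Pi_{2\alpha}$ Scott sentence and a $\zero^{(\gamma(\alpha))}$-computable $\Pi_\alpha$ Scott sentence. For $\alpha\geq 2$ the first bound is sharp, and the second is sharp among iterated jumps. An analogue for distinguishing sentences is \cite[Theorem 1.3]{AGZ}.

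These results concern the two ends of a trade-off. We determine all of it, for arbitrary oracles and for all three forms of Scott sentence. The answer is expressed by two functions.

\begin{defn}\label{def:bs}
Let $X\subseteq\omega$. Define $b_X$ on the computable ordinals by $b_X(\xi)=\xi$ if $\xi$ is zero or a limit, and
\[
b_X(\xi+1)=\begin{cases}
b_X(\xi)+1&\text{if }\Pi^0_{2\xi+2}\subseteq\Pi^0_{b_X(\xi)+1}(X),\\
b_X(\xi)+2&\text{otherwise.}
\end{cases}
\]
For computable $\eta\geq1$, let
\[
s_X(\eta)=\begin{cases}
b_X(\eta)&\text{if }\Pi^0_{2\eta}\subseteq\Sigma^0_{b_X(\eta)}(X),\\
b_X(\eta)+1&\text{otherwise.}
\end{cases}
\]
All inclusions are between classes of subsets of $\omega$.
\end{defn}

Informally, each round of the back-and-forth game costs one quantifier if the appropriate jump of $X$ is strong enough, and two if it is not. Below, a superscript $X$ denotes $X$-computable formulas.

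\begin{thm}\label{thm:A}
Let $\eta\geq1$ be computable and let $X$ be any oracle. Each entry of the following table is the least $\beta$ such that every computable structure with a Scott sentence in the class labelling the row has one in the class labelling the column.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 &\Pi^X_\beta&\dSX\beta&\Sigma^X_\beta\\ \hline
\Pinf{\eta+1}&s_X(\eta)+1&s_X(\eta)+1&s_X(\eta)+2\\
\dSinf{\eta+1}&b_X(\eta)+2&s_X(\eta)+1&s_X(\eta)+2\\
\Sinf{\eta+2}&b_X(\eta+1)+2&b_X(\eta+1)+1&s_X(\eta)+2
\end{array}
\]
Moreover, for each row there is a single computable structure that attains all three entries for every $X$.
\end{thm}

The only Scott complexities at computable levels that are missing from the table are $\Pinf\lambda$ and $\Sinf{\lambda+1}$ for limits $\lambda$. For these, effectiveness costs nothing (Lemma~\ref{lem:limit}).

\begin{thm}\label{thm:B}
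Let $\xi$ be a computable ordinal.
\begin{itemize}
\item If $\mc A\not\leq_{\xi+1}\mc B$ are computable, then for every $X$ some $\Pi^X_{b_X(\xi)+1}$ sentence holds in $\mc A$ and fails in $\mc B$.
\item There are computable $\mc A\not\leq_{\xi+1}\mc B$ such that, for every $X$, no $\Sigma^X_{b_X(\xi)+1}$ sentence holds in $\mc A$ and fails in $\mc B$.
\end{itemize}
\end{thm}

We have $b_\emptyset(\xi)=2\xi$ and $s_\emptyset(\eta)=2\eta+1$. The bounds of \cite{AGZ} are therefore the cases $X=\emptyset$ and $X=\zero^{(\gamma(\alpha))}$ of the first row and of Theorem~\ref{thm:B}.\footnote{For distinguishing sentences at level $\alpha$, the oracle $\zero^{(\alpha-1)}$ suffices when $\alpha$ is finite, and no oracle is needed when $\alpha$ is the successor of a limit. Both facts already follow from \cite{HT,AGZ}. The optimality of $\gamma(\alpha)$ in \cite[Theorem 1.3]{AGZ} should be read with these two exceptions.} The last row gives something further even for $X=\emptyset$: a computable structure with a $\Sinf{\eta+2}$ Scott sentence and no computable $\Pi_{2\eta+3}$ Scott sentence.

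Call $X$ \emph{sufficient at $\eta$} if every computable structure with a $\Pinf{\eta+1}$ Scott sentence has a $\Pi^X_{\eta+1}$ Scott sentence. By the diagonal of the table, using $d$-$\Sigma_{\eta+1}$ or $\Sigma_{\eta+2}$ sentences gives the same notion.

\begin{cor}\label{cor:oracles}
Let $\eta\geq1$ be computable.
\begin{enumerate}
\item If $\eta=n$ is finite, then $X$ is sufficient at $\eta$ if and only if
\[X^{(n-1)}\geq_T\zero^{(2n)}\quad\text{and}\quad X^{(j)}\geq_T\zero^{(2j+1)}\text{ for all }j<n-1.\]
\item If $\eta=\lambda+n$ with $\lambda$ a limit, then $X$ is sufficient at $\eta$ if and only if
\[X^{(\lambda+n)}\geq_T\zero^{(\lambda+2n+1)}\quad\text{and}\quad X^{(\lambda+j)}\geq_T\zero^{(\lambda+2j)}\text{ for all }j<n.\]
\item Some computable structure has a $\Pi^X_2$ Scott sentence exactly when $X\geq_T\zero''$, and a $\Pi^X_3$ Scott sentence exactly when $X'\geq_T\zero''$.
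\item If $\eta\geq2$, then some $X<_T\zero^{(\gamma(\eta+1))}$ is sufficient at $\eta$, and there is no least sufficient degree. If $\eta$ is infinite, some minimal degree is sufficient.
\end{enumerate}
\end{cor}

Computing isomorphisms behaves differently. Franklin, Rossegger, and Turetsky \cite{FRT} showed that an oracle computes isomorphisms between all isomorphic computable structures of Scott rank $\eta$ exactly when it computes every $\Delta^0_{2\eta+1}$ set. Those oracles always form a cone, whereas the sufficient oracles do so only for $\eta=1$.

A computable structure may also have Scott rank $\kappa$ or $\kappa+1$, where $\kappa=\omega_1^{CK}$ throughout. It can then have an $X$-computable Scott sentence only if $\kappa$ is $X$-computable.

\begin{thm}\label{thm:C}
Suppose that $\kappa$ is $X$-computable. Then every computable structure has a $\Pi^X_{\kappa+2}$ Scott sentence. Furthermore:
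\begin{itemize}
\item If $\Sigma^1_1\subseteq\Sigma^0_\kappa(X)$, then every computable structure of non-computable Scott rank has an $X$-computable Scott sentence of optimal complexity.
\item Otherwise, a fixed computable structure with a $\Pinf{\kappa+1}$ Scott sentence has no $\Sigma^X_{\kappa+2}$ Scott sentence.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:one}
Some minimal cover of $\zero''$ computes a Scott sentence of optimal complexity for every computable structure. Every oracle with this property computes $\zero''$.
\end{cor}

The lower bounds in \cite{AGZ} come from the hardness of index sets. Such an argument constrains only one jump of $X$. For $\Pinf2$ Scott sentences, for instance, it gives only $X'\geq_T\zero'''$. We use three constructions to go further. The first strengthens the pairs of \cite{HT,AGZ}, so that a quantifier lost at one level stays lost until the next limit ordinal. The second codes an open subset of Baire space into a structure, and the Shore--Slaman join theorem then recovers a description of that set from any Scott sentence. The third hides a parameter in a tree, which handles $\Sigma$ Scott sentences.

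Section~2 collects the results we quote. Section~3 proves the upper bounds, and Section~4 gives the three constructions. Section~5 applies them to complete the proofs of the results above.

\section{Background and Notation}

Structures are countably infinite and have computable relational languages, to which we sometimes add finitely many constants. Domains are computably identified with $\omega$. If $\xi=\lambda+n$ with $\lambda$ zero or a limit, then $2\xi=\lambda+2n$. As in \cite{AK}, a set is $\Sigma^0_{1+\zeta}(X)$ when it is c.e.\ in $X^{(\zeta)}$.

For a computable $\eta\geq1$, the sequence $(\eta_t)_{t\in\omega}$ is constantly $\xi$ if $\eta=\xi+1$. If $\eta$ is a limit, it is the increasing cofinal sequence given by a notation for $\eta$.

\subsection{Infinitary logic}
We write $\Sinf\delta$ and $\Pinf\delta$ for the usual classes of $L_{\omega_1\omega}$ formulas. A $d$-$\Sigma_\delta$ formula is the conjunction of a $\Sigma_\delta$ formula and a $\Pi_\delta$ formula.

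We use two facts from \cite[Chapter 7]{AK}, for $\delta\geq1$, along with their $\Pi$ versions. First, if $Y\geq_TX$, then satisfaction of $\Sigma^X_\delta$ formulas in $Y$-computable structures is uniformly $\Sigma^0_\delta(Y)$. Second, if $S$ is $\Sigma^0_\delta(X)$, then there are uniformly $\Sigma^X_\delta$ sentences $\tv{n\in S}$, built from $\top$ and $\bot$, that are true exactly when $n\in S$.

The next result follows from the effective Lopez-Escobar theorem \cite{VB}, relativized to $X$.

\begin{thm}[Pull-back theorem \cite{KMV}]
Let $\Phi$ be a computable operator that takes all structures in one language to structures in another and preserves isomorphism. For each $\Sigma^X_\delta$ sentence $\varphi$, where $\delta\geq1$, there is a $\Sigma^X_\delta$ sentence that holds in $\mc M$ exactly when $\Phi(\mc M)\models\varphi$. The same is true for $\Pi^X_\delta$.
\end{thm}

\subsection{Back-and-forth relations}
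We write $(\mc A,\bar a)\leq_0(\mc B,\bar b)$ if the tuples agree on atomic formulas involving only equality and the first $|\bar a|$ symbols. We write $(\mc A,\bar a)\leq_{\xi+1}(\mc B,\bar b)$ if for every $\bar d$ there is $\bar c$ with $(\mc B,\bar b\bar d)\leq_\xi(\mc A,\bar a\bar c)$. At limits we take intersections. These relations are preorders. By Karp's theorem, for $\xi\geq1$ we have $(\mc A,\bar a)\leq_\xi(\mc B,\bar b)$ exactly when every $\Pinf\xi$ formula true of $\bar a$ is true of $\bar b$.

Writing out the definition gives the following standard fact (see \cite[Section~2]{AGZ}), which relativizes to $X$-computable ordinals.

\begin{lem}\label{lem:standard}
For computable $\mc A$ and $\xi$, and $\bar a\in\mc A$, there is a computable $\Pi_{2\xi}$ formula that holds of $\bar b$ in an arbitrary $\mc B$ exactly when $(\mc A,\bar a)\leq_\xi(\mc B,\bar b)$. It can be found uniformly. In particular, $\leq_\xi$ is uniformly $\Pi^0_{2\xi}$ on computable structures.
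\end{lem}

\subsection{Scott analysis}
A \emph{Scott sentence} for $\mc A$ is a sentence whose finite or countable models are exactly the copies of $\mc A$. A sentence \emph{describes} $\mc A$ if its countably infinite models are exactly the copies of $\mc A$. The two notions differ only by the computable $\Pi_2$ axiom of infinity.

We write $\SR(\mc A)\leq\eta$ if the automorphism orbit of every tuple is $\Sinf\eta$-definable. This property is preserved by naming parameters.

\begin{thm}\label{thm:facts}
Let $\eta,\delta\geq1$.
\begin{enumerate}
\item \cite{Mon} $\mc A$ has a $\Pinf{\eta+1}$ Scott sentence if and only if $\SR(\mc A)\leq\eta$.
\item \cite{AGHTT} $\mc A$ has a $\Sinf{\eta+2}$ Scott sentence if and only if $\SR(\mc A,\bar p)\leq\eta$ for some $\bar p$.
\item \cite{Mil,AGHTT} $\mc A$ has a $\dSinf{\eta+1}$ Scott sentence if and only if it has both a $\Sinf{\eta+2}$ and a $\Pinf{\eta+2}$ Scott sentence.
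\item \cite{AKM} If $\mc A$ has a $\Pi^X_{\delta+1}$ Scott sentence, then every orbit is defined by a $\Sigma^X_\delta$ formula.
\end{enumerate}
\end{thm}

Every structure has a Scott sentence of least complexity \cite{AGHTT}, which we call \emph{optimal}. An infinite relational structure has no $\Sinf2$ Scott sentence. The possible optimal complexities are then $\Pinf{\eta+1}$, $\dSinf{\eta+1}$, and $\Sinf{\eta+2}$ for $\eta\geq1$, and $\Pinf\lambda$ and $\Sinf{\lambda+1}$ for limits $\lambda$.

If $\chi_{\bar a}$ defines the orbit of $\bar a$ for each $\bar a$, with $\chi_\emptyset=\top$, then Scott's argument shows that
\begin{equation}\label{eq:scott}
\bigwedge_{\bar a}\forall\bar x\Big(\chi_{\bar a}(\bar x)\to\Big(\bar a\leq_0\bar x\ \wedge\ \bigwedge_c\exists y\,\chi_{\bar ac}(\bar x,y)\ \wedge\ \forall y\bigvee_c\chi_{\bar ac}(\bar x,y)\Big)\Big)
\end{equation}
is a Scott sentence. If the $\chi_{\bar a}$ are uniformly $\Sigma^X_\delta$ and $\mc A$ is computable, this sentence is $\Pi^X_{\delta+1}$.

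For non-computable ranks we need two more results.

\begin{thm}\label{thm:highfacts}\leavevmode
\begin{enumerate}
\item \cite{Nad} In a computable structure, $\bar a\leq_\kappa\bar b$ implies that $\bar a$ and $\bar b$ are automorphic.
\item \cite{CKM} There is a computable $\mc G$ of Scott rank $\kappa$ such that, for each $\Sigma^1_1$ set $U$, there is a uniformly computable sequence $(\mc C_n)$ in which $\mc C_n\cong\mc G$ for $n\in U$, while $\mc C_n$ has computable Scott rank for $n\notin U$.
\end{enumerate}
\end{thm}

By adding an infinite sort with no structure, we may assume that the $\mc C_n$ are infinite.

\subsection{The join theorem}

\begin{thm}[Shore and Slaman \cite{SS}]\label{thm:SS}
Let $\zeta$ be computable. If $Q\not\leq_TX^{(\zeta)}$, then there is $Y\geq_TX$ with $Y^{(\zeta+1)}\leq_TY\oplus Q$.
\end{thm}

This relativized form appears in the work of Kihara \cite{Kih} on decomposing Borel functions. Our use of it to extract information from Borel complexity is in the spirit of his.

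\section{Computability of Formulas Relative to an Oracle}

Fix $X$. In this section we prove the upper bounds in Theorems~\ref{thm:A} and~\ref{thm:B}. The formulas for back-and-forth types and for $\Pi$ Scott sentences are essentially those of \cite{HT} and \cite[Section 3]{AGZ}. We keep track of what each level requires of the oracle.

\begin{lem}\label{lem:bf}
Let $(\mc A_i)$ be uniformly computable and let $\xi$ be computable. There are $\Pi^X_{b_X(\xi)}$ formulas $\varphi^\xi_{i,\bar a}$, uniformly in $i$ and $\bar a$, such that for all $k$ and $\bar e$,
\[\mc A_k\models\varphi^\xi_{i,\bar a}(\bar e)\iff(\mc A_i,\bar a)\leq_\xi(\mc A_k,\bar e).\]
\end{lem}

\begin{proof}
If $\xi$ is zero or a limit, use Lemma~\ref{lem:standard}. Every other ordinal is reached from one of these in finitely many successor steps, so we need no uniformity in $\xi$. Let $\varphi^{\xi+1}_{i,\bar a}(\bar x)$ be
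\[
\bigwedge_{j,\bar b,\bar d}\Big(\tv{\exists\bar c\ (\mc A_j,\bar b\bar d)\leq_\xi(\mc A_i,\bar a\bar c)}\ \vee\ \forall\bar y\,\neg\varphi^\xi_{j,\bar b\bar d}(\bar x,\bar y)\Big),
\]
where $|\bar b|=|\bar a|$. Induction on Definition~\ref{def:bs} gives $\Pi^0_{2\zeta}\subseteq\Pi^0_{b_X(\zeta)}(X)$ for all $\zeta\geq 1$. The bracketed condition is $\Sigma^0_{2\xi+1}$, hence $\Pi^0_{b_X(\xi+1)}(X)$. The other disjunct is $\Pi^X_{b_X(\xi)+1}$. So the formula has the required complexity.

Suppose that $\bar e\in\mc A_k$ satisfies it, and let $\bar f\in\mc A_k$. In the conjunct indexed by $(k,\bar e,\bar f)$, the second disjunct fails by reflexivity, so the first holds. Thus $\bar a\leq_{\xi+1}\bar e$.

Conversely, suppose that $\bar a\leq_{\xi+1}\bar e$ and that the second disjunct for $(j,\bar b,\bar d)$ fails at $\bar e$. Then $\bar b\bar d\leq_\xi\bar e\bar f$ for some $\bar f$, and $\bar e\bar f\leq_\xi\bar a\bar c$ for some $\bar c$. The first disjunct holds by transitivity.
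\end{proof}

\begin{cor}\label{cor:sep}
The first part of Theorem~\ref{thm:B} holds.
\end{cor}

\begin{proof}
Choose $\bar d\in\mc B$ such that $(\mc B,\bar d)\leq_\xi(\mc A,\bar c)$ holds for no $\bar c$. Apply Lemma~\ref{lem:bf} to the two structures, and take $\forall\bar y\,\neg\varphi^\xi_{\mc B,\bar d}(\bar y)$.
\end{proof}

\begin{prop}\label{prop:upperPi}
If $\mc A$ and $\eta\geq1$ are computable and $\SR(\mc A)\leq\eta$, then $\mc A$ has a $\Pi^X_{s_X(\eta)+1}$ Scott sentence.
\end{prop}

\begin{proof}
Put $s=s_X(\eta)$. Let $I$ be the set of triples $(t,\bar a,\bar c)$ such that, whenever $\bar a\bar c\leq_{\eta_t}\bar b\bar d$ in $\mc A$, the tuple $\bar b$ is automorphic to $\bar a$. As orbits are $\Sinf\eta$-definable, this conclusion is equivalent to $\bar b\leq_\eta\bar a$. Hence $I$ is $\Pi^0_{2\eta}$, and so it is $\Sigma^0_s(X)$.

Every $\bar a$ occurs in a triple of $I$. Indeed, its orbit is defined by a single formula $\exists\bar y\,\rho(\bar x,\bar y)$ with $\rho\in\Pinf{\eta_t}$ for some $t$, and we may take $\bar c$ to be a witness. (If $\eta_t=0$, lengthen $\bar c$ until $\leq_0$ covers all symbols of $\rho$.)

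There are formulas $\varphi_{t,\bar a\bar c}$, uniformly $X$-computable and $\Pi$ of levels below $s$, that define the sets $\{\bar e:\bar a\bar c\leq_{\eta_t}\bar e\}$ in $\mc A$. They come from Lemma~\ref{lem:bf} if $\eta$ is a successor and from Lemma~\ref{lem:standard} if it is a limit. The formulas
\[\chi_{\bar a}(\bar x)=\bigvee_{t,\bar c}\big(\tv{(t,\bar a,\bar c)\in I}\wedge\exists\bar y\,\varphi_{t,\bar a\bar c}(\bar x,\bar y)\big)\]
are then uniformly $\Sigma^X_s$ and define the orbits. Now use \eqref{eq:scott}.
\end{proof}

\begin{prop}\label{prop:upper}
Every entry in Theorem~\ref{thm:A} is an upper bound.
\end{prop}

\begin{proof}
Write $b=b_X(\eta)$, $s=s_X(\eta)$, and $b^+=b_X(\eta+1)$, so that $b\leq s\leq b+1\leq b^+$. The first row follows from Proposition~\ref{prop:upperPi}.

In the other rows there is $\bar p$ with $\SR(\mc A,\bar p)\leq\eta$, so $(\mc A,\bar p)$ has a $\Pi^X_{s+1}$ Scott sentence $\theta(\bar p)$. Then $\exists\bar x\,\theta(\bar x)$ is a $\Sigma^X_{s+2}$ Scott sentence for $\mc A$. If $\psi$ defines the orbit of $\bar p$, another Scott sentence is
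\begin{equation}\label{eq:dsigma}
\exists\bar x\,\psi(\bar x)\wedge\forall\bar x\,(\psi(\bar x)\to\theta(\bar x)).
\end{equation}
The orbit of $\bar p$ is defined by a $\Pinf{\eta+1}$ Scott sentence of $(\mc A,\bar p)$, so it equals $\{\bar q:\bar p\leq_{\eta+1}\bar q\}$. By Lemma~\ref{lem:bf} we may take $\psi\in\Pi^X_{b^+}$. Then \eqref{eq:dsigma} is $\dSX{b^++1}$, which completes the third row.

In the second row we also have $\SR(\mc A)\leq\eta+1$. So the orbit of $\bar p$ is defined by some $\exists\bar y\,\rho(\bar x,\bar y)$ with $\rho\in\Pinf\eta$. Let $\bar q$ be a witness. Its orbit over $\bar p$ is the complement of a countable union of $\Sinf\eta$-definable orbits, so it has a $\Pinf\eta$ definition $\pi(\bar p,\bar y)$. Then $\rho\wedge\pi$ defines the orbit of $\bar p\bar q$. After replacing $\bar p$ by $\bar p\bar q$, we may therefore take $\psi\in\Pi^X_b$. Now \eqref{eq:dsigma} is the conjunction of a $\Sigma^X_{b+1}$ sentence and a $\Pi^X_{s+1}$ sentence, so it is both $\dSX{s+1}$ and $\Pi^X_{b+2}$.
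\end{proof}

\begin{lem}\label{lem:limit}
Let $\lambda$ be an $X$-computable limit ordinal. A computable structure with a $\Pinf\lambda$ or $\Sinf{\lambda+1}$ Scott sentence has an $X$-computable one of the same complexity.
\end{lem}

\begin{proof}
Let $\varphi_{\bar p}$ be the $\Pi^X_\lambda$ formula of Lemma~\ref{lem:standard} for $(\mc A,\bar p)$ and $\lambda$. It implies every $\Pinf\lambda$ formula true of $\bar p$. In the first case use $\varphi_\emptyset$. In the second use $\exists\bar x\,\varphi_{\bar p}(\bar x)$, where $\bar p$ witnesses a disjunct of the given Scott sentence.
\end{proof}

\section{The Method of Discrete Families}

No structure built in this section depends on $X$. We work in one computable language with infinitely many symbols of each arity. When a construction needs new symbols, we renumber the old ones.

\subsection{Sums of structures}
The \emph{labelled sum} $\bigoplus_n\mc M_n$ is the disjoint union of the $\mc M_n$, with a new unary predicate naming each summand. An \emph{unlabelled sum} has instead a new equivalence relation whose classes are the summands.

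A \emph{family} is a nonempty countable set of isomorphism types. It is \emph{computable} if some uniformly computable sequence lists exactly these types. For a family $\HH$, let $[\HH]$ be the unlabelled sum of infinitely many copies of each member. We write $[\HH]+m\mc M$ for the result of adding $m$ further classes, each a copy of $\mc M$.

\begin{defn}
Let $\eta\geq1$. A family is \emph{$\eta$-discrete} if each member has Scott rank at most $\eta$ and satisfies a $\Sinf\eta$ sentence that fails in all other members.
\end{defn}

This generalizes the discrete families of c.e.\ sets used in \cite{ACHT}. Lemma~\ref{lem:absorb} below is a variant of an observation in Section~2 of that paper.

\begin{lem}\label{lem:sums}\leavevmode
\begin{enumerate}
\item A labelled sum of structures of Scott rank at most $\eta$ has Scott rank at most $\eta$. So does any unlabelled sum of members of an $\eta$-discrete family.
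\item If $\mc A$ and $\mc B$ have Scott sentences in one of the classes labelling the rows of Theorem~\ref{thm:A}, then so does $\mc A\oplus\mc B$.
\item If $\mc A$ and $\mc B$ are computable and a $\Sigma^X_\delta$ sentence describes $\mc A\oplus\mc B$, then each summand is described by such a sentence. The same holds for $\Pi^X_\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), define the orbit of a tuple by saying how it is divided among summands and relativizing an orbit formula to each summand that it meets. In the unlabelled case, also include the sentence identifying the type of each such summand. For (2), relativize the two Scott sentences and add the $\Pi_1$ axioms for a labelled sum. For (3), pull back along $\mc M\mapsto\mc M\oplus\mc B$ and $\mc M\mapsto\mc A\oplus\mc M$.
\end{proof}

\begin{lem}\label{lem:absorb}
Let $\HH$ be a computable family, let $m\in\{1,\omega\}$, and let $\delta\geq1$. If a $\Sigma^X_{\delta+1}$ sentence $\varphi$ holds in $[\HH]$, then there is a $\Pi^X_\delta$ sentence $\psi$, true throughout $\HH$, such that $\mc M\models\psi$ implies $[\HH]+m\mc M\models\varphi$.
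\end{lem}

\begin{proof}
Choose a disjunct $\exists\bar x\,\theta(\bar x)$ of $\varphi$, with $\theta\in\Pi^X_\delta$, and a witness $\bar a$ in a computable copy of $[\HH]$. Pull $\theta$ back along $\mc M\mapsto([\HH]+m\mc M,\bar a)$. If $\mc M\in\HH$, the output is isomorphic to $([\HH],\bar a)$, so the resulting sentence holds in $\mc M$.
\end{proof}

\subsection{Pairs of structures}
Pairs with properties (P1) and (P2) below were constructed in \cite{HT} for finite $\xi$, and in the Belligerent Pairs Theorem of \cite{AGZ} in general. The new property is (P3). We give a direct construction.

\begin{thm}\label{thm:pairs}
For each computable $\xi$ there are computable structures $\mc P_\xi$ and $\mc N_\xi$ of Scott rank at most $\xi+1$ such that:
\begin{enumerate}
\item[(P1)] Some $\Sinf{\xi+1}$ sentence holds in $\mc P_\xi$ and fails in $\mc N_\xi$.
\item[(P2)] For each $\Sigma^0_{2\xi+1}$ set $S$ there is a uniformly computable sequence whose $n$th term is a copy of $\mc P_\xi$ if $n\in S$ and of $\mc N_\xi$ otherwise. This is uniform in an index for $S$ and a notation for $\xi$.
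\item[(P3)] For every $X$, each $\Sigma^X_{b_X(\xi)+1}$ sentence true in $\mc N_\xi$ is true in $\mc P_\xi$.
\end{enumerate}
For each computable $\eta\geq1$ there are a computable $\eta$-discrete family $\FF_\eta$ and a computable structure $\mc K_\eta$ of Scott rank at most $\eta$ such that:
\begin{enumerate}
\item[(K1)] Some $\Pinf\eta$ sentence holds in $\mc K_\eta$ and fails throughout $\FF_\eta$.
\item[(K2)] For every $X$, each $\Sigma^X_{b_X(\eta)}$ sentence true in $\mc K_\eta$ is true in some member of $\FF_\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
We use effective transfinite recursion on notations. Let $\mc N_0$ be an infinite set with an empty unary predicate, and let $\mc P_0$ have an infinite and coinfinite predicate. Properties (P1) and (P2) are clear, and (P3) holds because $\mc N_0$ embeds in $\mc P_0$.

Now let $\eta\geq1$, and suppose that we have the pairs below $\eta$. For $W\subseteq\omega$, let $\mc L(W)$ be the labelled sum whose $x$th summand is $\mc P_{\eta_x}$ if $x\in W$ and $\mc N_{\eta_x}$ otherwise. It has Scott rank at most $\eta$. By (P1), there are $\Sinf\eta$ sentences $\ell_x$ with
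\[\mc L(W)\models\ell_x\iff x\in W.\]
Call a sequence $(W_n)$ \emph{codable} if $\{n:x\in W_n\}$ is $\Sigma^0_{2\eta_x+1}$ uniformly in $x$. By (P2), the structures $\mc L(W_n)$ then have uniformly computable copies.

\smallskip\noindent\emph{The family.}
Fix, uniformly in $\eta$, a $\Pi^0_{2\eta}$-complete set $Q$ with $0\notin Q$. We define a set $K$ and a codable sequence $(K_e)$ such that
\begin{equation}\label{eq:Ke}
K_e=K\text{ if }e\in Q,\qquad K_e=K\cup\{x\}\text{ for some }x\notin K\text{ if }e\notin Q.
\end{equation}
If $\eta=\xi+1$, write $Q=\{e:\forall t\ \langle e,t\rangle\in K\}$ with $K\in\Sigma^0_{2\xi+1}$. We may assume that each column of $K$ is an initial segment of $\omega$ and that column $0$ is empty. Put
\[K_e=K\cup\{\langle e,t\rangle:\forall u<t\ \langle e,u\rangle\in K\}.\]
If $\eta$ is a limit, write $\omega\setminus Q$ as a disjoint union of sets $S_x$ that are uniformly computable from $\zero^{(\eta_x)}$. To do so, enumerate it from $\bigoplus_x\zero^{(\eta_x)}$, consulting only columns up to $x$ by stage $x$, and let $S_x$ contain the numbers that first appear at stage $x$. Put $K=\emptyset$ and $K_e=\{x:e\in S_x\}$.

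In both cases, let
\[\mc K_\eta=\mc L(K),\qquad\FF_\eta=\{\mc L(K\cup\{x\}):x\notin K\}.\]
The sentences $\ell_x$ show that $\FF_\eta$ is $\eta$-discrete, and $\pi=\bigwedge_{x\notin K}\neg\ell_x$ gives (K1). The structure $\mc K_\eta$ has a computable copy. To see that $\FF_\eta$ is computable, let $x_0=\langle0,0\rangle$, which is not in $K$. Let $W_x$ consist of $K\cup\{x\}$, together with $x_0$ if $x\in K$. This sequence is codable, and the $\mc L(W_x)$ list exactly $\FF_\eta$.

\smallskip\noindent\emph{Proof of \textup{(K2)}.}
Suppose that $\varphi\in\Sigma^X_{b_X(\eta)}$ holds in $\mc K_\eta$ and fails throughout $\FF_\eta$. We may assume that $\varphi$ is a single disjunct $\exists\bar y\,\theta(\bar y)$.

First suppose that $\eta$ is a limit, or that $\eta=\xi+1$ and $b_X(\eta)=b_X(\xi)+1$. Then $\varphi$ is $\Sigma^X_{b_X(\eta_x)+1}$ for some $x\notin K$. Pull it back along the operator that replaces the $x$th summand of $\mc K_\eta$ by its input. The result holds in $\mc N_{\eta_x}$ and fails in $\mc P_{\eta_x}$, contradicting (P3).

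In the remaining case, $\eta=\xi+1$ and $b_X(\eta)=\delta+1$, where $\delta=b_X(\xi)+1$. So $\theta$ is $\Pi^X_\delta$. Fix a witness $\bar a$ in a computable copy of $\mc K_\eta$, lying in the first $m$ summands. For $x\geq m$, let $\mc K^x$ be the result of replacing summand $x$ by $\mc P_\xi$. These structures are uniformly computable. If $x\in K$, then $(\mc K^x,\bar a)\cong(\mc K_\eta,\bar a)$, and otherwise $\mc K^x\in\FF_\eta$. Hence, for $x\geq m$,
\[x\in K\iff\mc K^x\models\theta(\bar a).\]
So $K$ is $\Pi^0_\delta(X)$, and therefore so is $Q$. Definition~\ref{def:bs} now gives $b_X(\eta)=\delta$, a contradiction.

\smallskip\noindent\emph{The next pair.}
Let $\mc N_\eta=[\FF_\eta]$ and $\mc P_\eta=[\FF_\eta]+\omega\mc K_\eta$. By (K1), the family $\FF_\eta\cup\{\mc K_\eta\}$ is $(\eta+1)$-discrete, so both structures have Scott rank at most $\eta+1$. The sentence saying that some class satisfies $\pi$ gives (P1).

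For (P2), write $S=\{n:\exists j\ h(n,j)\in Q\}$ with $h$ computable. To obtain the $n$th structure, add to $[\FF_\eta]$ infinitely many copies of $\mc L(K_{h(n,j)})$ for each $j$. This works by \eqref{eq:Ke}. All the steps are uniform, as the recursion requires.

Finally, if (P3) failed, Lemma~\ref{lem:absorb} with $m=\omega$ would give a $\Pi^X_{b_X(\eta)}$ sentence true throughout $\FF_\eta$ and false in $\mc K_\eta$. Its negation would contradict (K2).
\end{proof}

\subsection{Coding an open set}
The pairs account for $b_X$. To account for the possible extra quantifier in $s_X$, we code a closed set of non-isolated types. Non-isolated paths through trees were used for related purposes in \cite{AKM,AGZ}.

\begin{defn}
Let $\eta\geq1$ be countable. An \emph{$\eta$-test} for a set $U$ consists of a computable structure $\mc G$ and uniformly computable structures $\mc C_n$, all of Scott rank at most $\eta$, such that:
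\begin{itemize}
\item if $n\in U$, then $\mc C_n\cong\mc G$;
\item if $n\notin U$, then some $\Sinf\eta$ sentence holds in $\mc G$ and fails in $\mc C_n$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:test}
For computable $\eta\geq1$, every $\Pi^0_{2\eta}$ set has an $\eta$-test. Every $\Sigma^1_1$ set has a $\kappa$-test.
\end{lem}

\begin{proof}
For the first claim it suffices to treat the complete set $Q$ from the previous proof. Put $R_e=\{t:\langle e,t\rangle\in K\}$ if $\eta$ is a successor, and $R_e=\{x:e\notin S_x\}$ if it is a limit. This sequence is codable, and $R_e=\omega$ exactly when $e\in Q$. Take $\mc G=\mc L(\omega)$ and $\mc C_e=\mc L(R_e)$, and use the sentences $\ell_x$.

For the second claim, use Theorem~\ref{thm:highfacts}(2). When $n\notin U$, negate a Scott sentence of $\mc C_n$ of computable level.
\end{proof}

For a nonempty $Q\subseteq\omega$, let $U_Q\subseteq\omega^{<\omega}$ and $V_Q\subseteq\omega^\omega$ be the sets of finite and infinite sequences that have an entry in $Q$. Fix $q\in Q$. Suppose that $\mc G$ and $(\mc C_\rho)_{\rho\in\omega^{<\omega}}$ form an $\eta$-test for $U_Q$. For $f\in\omega^\omega$, define
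\[
\mc M_f=\bigoplus_{\tau\in\omega^{<\omega}}\mc M_{f,\tau},\qquad
\mc M_{f,\tau}=\begin{cases}\mc G&\text{if }\tau\prec f,\\ \mc C_{f\wedge\tau}&\text{otherwise,}\end{cases}
\]
where $f\wedge\tau$ is the longest common initial segment. The structure $\mc M_f$ is uniformly $f$-computable and has Scott rank at most $\eta$. Summand $\tau$ occupies a fixed part of the domain and depends only on $f{\upharpoonright}|\tau|$.

\begin{lem}\label{lem:open}
The family $\DD=\{\mc M_f:f\in V_Q\}$ is computable and $\eta$-discrete. For every $g\in\omega^\omega$, we have $\mc M_g\in\DD$ if and only if $g\in V_Q$.
\end{lem}

\begin{proof}
Let $\sigma$ be a minimal string in $U_Q$, and suppose that $\sigma\prec f$. If $\tau$ is comparable with $\sigma$, then $\mc M_{f,\tau}\cong\mc G$, because either $\tau\prec f$ or $f\wedge\tau$ extends $\sigma$. For every other $\tau$ we have $\mc M_{f,\tau}=\mc C_{\sigma\wedge\tau}$. So the isomorphism type of each summand of $\mc M_f$ depends only on $\sigma$. In particular, the uniformly computable structures $\mc M_{\rho q^\omega}$, for $\rho\in\omega^{<\omega}$, list $\DD$.

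For each proper initial segment $\rho$ of $\sigma$, choose a $\Sinf\eta$ sentence true in $\mc G$ and false in $\mc C_\rho$. Let $\chi_\sigma$ say that summand $\sigma$ satisfies these finitely many sentences. For every $g$,
\[\mc M_g\models\chi_\sigma\iff\sigma\prec g.\]
So the $\chi_\sigma$ witness discreteness. If $g\notin V_Q$, then $\mc M_g$ satisfies none of them, and hence it is not in $\DD$.
\end{proof}

For computable $\eta\geq1$, let $\DD_\eta$ be the family obtained from a $\Pi^0_{2\eta}$-complete set $Q$. The required test exists because $U_Q$ is $\Pi^0_{2\eta}$.

\begin{thm}\label{thm:join}
Let $\delta\geq1$ be computable. If a $\Sigma^X_{\delta+2}$ sentence describes $[\DD_\eta]$, then $\Pi^0_{2\eta}\subseteq\Sigma^0_\delta(X)$.
\end{thm}

\begin{proof}
We have $[\DD_\eta]+\mc M\cong[\DD_\eta]$ only if $\mc M\in\DD_\eta$. So Lemmas~\ref{lem:absorb} and~\ref{lem:open} give a $\Pi^X_{\delta+1}$ sentence $\psi$ such that, for all $f\in\omega^\omega$,
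\begin{equation}\label{eq:psi}
\mc M_f\models\psi\iff f\in V_Q.
\end{equation}
Write $\delta=1+\zeta$. It suffices to show that $Q\leq_TX^{(\zeta)}$. If not, Theorem~\ref{thm:SS} gives $Y\geq_TX$ with $Y^{(\zeta+1)}\leq_TY\oplus Q$. The set $S=Y^{(\zeta+2)}$ is $\Sigma^0_{\delta+1}(Y)$-complete and is c.e.\ in $Y\oplus Q$. So there is a $Q$-c.e.\ set $E$ with
\[n\in S\iff\exists k\ (n,Y{\upharpoonright}k)\in E.\]
As $E$ is $\Sigma^0_{2\eta+1}$, there is a computable $h$ such that $(n,\sigma)\in E$ if and only if $h(n,\sigma,j)\in Q$ for some $j$. Put $f_n(\langle k,j\rangle)=h(n,Y{\upharpoonright}k,j)$. Then
\[n\in S\iff f_n\in V_Q\iff\mc M_{f_n}\models\psi.\]
The $\mc M_{f_n}$ are uniformly $Y$-computable. Thus $S$ is $\Pi^0_{\delta+1}(Y)$, a contradiction.
\end{proof}

\subsection{Hiding a parameter}
Our last construction is a tree that has small Scott rank once its root is named, but whose root is hard to define.

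\begin{thm}\label{thm:tree}
Let $\HH$ be a computable $\eta$-discrete family, and let $(\mc B_j)_{j\in\omega}$ be uniformly computable structures of Scott rank at most $\eta$. There is a computable $\mc T$ with a $\Sinf{\eta+2}$ Scott sentence and the following property. For all $X$ and $\delta\geq1$, if a $\Pi^X_{\delta+2}$ sentence describes $\mc T$, then some $\Pi^X_\delta$ sentence holds throughout $\HH$ and fails in every $\mc B_j\notin\HH$.
\end{thm}

\begin{proof}
Start with a connected acyclic undirected graph with two sorts of vertices, \emph{hubs} and \emph{sites}. Every edge joins a hub to a site and has a colour in $\omega\cup\{*\}$. A site meets exactly one edge of each colour. A hub meets exactly one edge of each colour $j\in\omega$, and infinitely many edges of colour $*$.

Choose a hub $r$ as the root. Each site \emph{carries} a structure, on its own set of new elements attached to it by a binary relation, according to two rules.
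\begin{itemize}
\item A site joined to its parent by colour $j\in\omega$ carries $\mc B_j$.
\item The children joined to any given hub by colour $*$ carry members of $\HH$, with each member occurring infinitely often.
\end{itemize}
This gives a computable structure $\mc T$. Neither the root nor the parent relation is in its language. The rules determine $(\mc T,r)$ up to isomorphism.

We claim that $\SR(\mc T,r)\leq\eta$. Given a tuple, take the finite subtree spanned by $r$, the vertices in the tuple, and the sites carrying its other entries. Write a formula asserting that such a coloured subtree exists. For each of its sites joined to its parent by $*$, include the $\Sinf\eta$ sentence identifying the member of $\HH$ carried there. Also include orbit formulas for the parts of the tuple inside the carried structures. The result is $\Sinf\eta$. Two realizations of it give an isomorphism between two finite subtrees, together with the structures they carry. By the rules, this extends level by level to an automorphism fixing $r$. This proves the claim, so $\mc T$ has a $\Sinf{\eta+2}$ Scott sentence.

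For any $\mc M$, form $\mc T(\mc M)\supseteq\mc T$ by joining to $r$, with colour $*$, a new site $v$ carrying $\mc M$. Continue below $v$ according to the rules. This is a computable operator with three properties.
\begin{enumerate}
\item[(a)] If $\mc M\in\HH$ and $\bar a\in\mc T$, then $(\mc T(\mc M),r,\bar a)\cong(\mc T,r,\bar a)$.
\item[(b)] If $\mc M\notin\HH$, then $(\mc T(\mc M),r)\not\cong(\mc T,r)$.
\item[(c)] $\mc T(\mc B_j)\cong\mc T$ for every $j$.
\end{enumerate}
For (a), note that infinitely many branches at $r$ are isomorphic to the new one and avoid $\bar a$. For (b), compare the structures carried by the $*$-neighbours of $r$. For (c), move the root to the hub $r'$ joined to $v$ by colour $j$. The only site whose parent changes is $v$. It is now joined to its parent by colour $j$, and it carries $\mc B_j$. Every hub still has the required $*$-children, so both rules hold with root $r'$.

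Suppose that a $\Pi^X_{\delta+2}$ sentence describes $\mc T$. Add the axiom of infinity and apply Theorem~\ref{thm:facts}(4). The orbit of $r$ is then defined by a formula $\exists\bar y\,\theta(x,\bar y)$ with $\theta\in\Pi^X_\delta$. Choose $\bar a$ with $\mc T\models\theta(r,\bar a)$, and pull $\theta$ back along $\mc M\mapsto(\mc T(\mc M),r,\bar a)$. The resulting sentence holds throughout $\HH$ by (a). If it holds in $\mc B_j$, then an isomorphism from (c) sends $r$ into the orbit of $r$ in $\mc T$. Hence $\mc B_j\in\HH$ by (b).
\end{proof}

\section{Applications}

\subsection{Optimality of the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first part is Corollary~\ref{cor:sep}. For the second, take $\mc A=\mc N_\xi$ and $\mc B=\mc P_\xi$, and use (P1) and (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:upper}, it remains to give a witness for each row. Write $b=b_X(\eta)$, $s=s_X(\eta)$, and $b^+=b_X(\eta+1)$. We use Lemma~\ref{lem:sums} throughout.

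\smallskip\noindent\emph{First row.}
Let $\mc A_1=[\FF_\eta]\oplus[\DD_\eta]$, which has a $\Pinf{\eta+1}$ Scott sentence. If $s=b$, then no $\Sigma^X_{s+1}$ sentence describes $[\FF_\eta]=\mc N_\eta$, by (P1) and (P3). If $s=b+1$, then $\Pi^0_{2\eta}\not\subseteq\Sigma^0_b(X)$, so no $\Sigma^X_{s+1}$ sentence describes $[\DD_\eta]$, by Theorem~\ref{thm:join}. Either way, no $\Sigma^X_{s+1}$ sentence describes $\mc A_1$. This also excludes $\Pi^X_s$ and $\dSX s$ sentences.

\smallskip\noindent\emph{Second row.}
Let $\mc E=[\FF_\eta]+\mc K_\eta$. Its Scott rank is at most $\eta+1$, since $\FF_\eta\cup\{\mc K_\eta\}$ is $(\eta+1)$-discrete. Naming an element of the added class makes that class quantifier-free definable, and the rank becomes at most $\eta$. By Theorem~\ref{thm:facts}, $\mc E$ has a $\dSinf{\eta+1}$ Scott sentence.

Suppose that a $\Pi^X_{b+1}$ sentence describes $\mc E$. Its negation holds in $[\FF_\eta]$ and fails in $\mc E$. Lemma~\ref{lem:absorb} with $m=1$ gives a $\Pi^X_b$ sentence true throughout $\FF_\eta$ and false in $\mc K_\eta$, contradicting (K2). So $\mc A_1\oplus\mc E$ attains all entries of the second row.

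\smallskip\noindent\emph{Third row.}
Let $S$ be $\Sigma^0_{2\eta+1}$-complete, and let $Q$ be the set used to build $\DD_\eta$. Choose uniformly computable $f_j\in\omega^\omega$ such that $j\in S$ if and only if $f_j\in V_Q$. Apply Theorem~\ref{thm:tree} twice: let $\mc T_1$ come from $\HH=\FF_\eta$ and $\mc B_j=\mc K_\eta$, and let $\mc T_2$ come from $\HH=\DD_\eta$ and $\mc B_j=\mc M_{f_j}$.

If $b^+=b+1$, then no $\Pi^X_{b^++1}$ sentence describes $\mc T_1$. Otherwise Theorem~\ref{thm:tree}, with $\delta=b$, would contradict (K2).

If $b^+=b+2$, then no $\Pi^X_{b^++1}$ sentence describes $\mc T_2$. Otherwise Theorem~\ref{thm:tree} and Lemma~\ref{lem:open} would give a $\Pi^X_{b+1}$ sentence that holds in $\mc M_{f_j}$ exactly when $j\in S$. Then $S$ would be $\Pi^0_{b+1}(X)$, and so would every $\Pi^0_{2\eta+2}$ set. This would make $b^+=b+1$.

Thus $\mc A_1\oplus\mc T_1\oplus\mc T_2$ has a $\Sinf{\eta+2}$ Scott sentence, but no Scott sentence that is $\Sigma^X_{s+1}$ or $\Pi^X_{b^++1}$. It therefore has none that is $\dSX{b^+}$.
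\end{proof}

\subsection{Non-computable Scott ranks}
At $\kappa$ the proof of Theorem~\ref{thm:join} does not apply, because a set c.e.\ in a $\Sigma^1_1$ set need not be $\Sigma^1_1$. We use Baire category in place of the join theorem.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\mc A$ be computable. By Theorem~\ref{thm:highfacts}(1) and Lemma~\ref{lem:standard}, its orbits are uniformly $\Pi^X_\kappa$-definable. So \eqref{eq:scott} is a $\Pi^X_{\kappa+2}$ Scott sentence.

Assume that $\Sigma^1_1\subseteq\Sigma^0_\kappa(X)$. By the previous paragraph, Lemma~\ref{lem:limit}, and Theorem~\ref{thm:facts}(3), only the optimal complexities $\Pinf{\kappa+1}$ and $\dSinf{\kappa+1}$ remain to be treated. Take a cofinal sequence $(\kappa_t)$ from an $X$-notation for $\kappa$. The proofs of Proposition~\ref{prop:upperPi} and of the second row in Proposition~\ref{prop:upper} apply with $\eta=b=s=\kappa$, provided that the set $I$ is $\Sigma^0_\kappa(X)$.

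To check this, let $\mc O$ be Kleene's set of notations. The relations $\leq_{|e|}$, for $e\in\mc O$, are uniformly $\Delta^1_1$, and being automorphic is $\Sigma^1_1$. So there is a $\Sigma^1_1$ set $J$ such that, for $e\in\mc O$, we have $(e,\bar a,\bar c)\in J$ exactly when $\bar a\bar c\leq_{|e|}\bar b\bar d$ always implies that $\bar b$ is automorphic to $\bar a$. Then
\[(t,\bar a,\bar c)\in I\iff\exists e\,\big(e\in\mc O\ \wedge\ |e|=\kappa_t\ \wedge\ (e,\bar a,\bar c)\in J\big).\]
The relation ``$e\in\mc O$ and $|e|=\kappa_t$'' is computable from $X^{(\kappa)}$, by effective transfinite recursion along the $X$-notation. Hence $I$ is $\Sigma^0_\kappa(X)$.

For the lower bound, let $Q$ be $\Sigma^1_1$-complete. Build $\mc M_f$ and $\DD$ from a $\kappa$-test for $U_Q$. The computable structure $[\DD]$ has a $\Pinf{\kappa+1}$ Scott sentence. Suppose that it has a $\Sigma^X_{\kappa+2}$ Scott sentence. We show that $Q$ is $\Sigma^0_\kappa(X)$.

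As before, Lemmas~\ref{lem:absorb} and~\ref{lem:open} give a $\Pi^X_{\kappa+1}$ sentence $\psi$ satisfying \eqref{eq:psi}. Apply the Baire category theorem in the space $P=(\omega\setminus Q)^\omega$. We obtain a disjunct $\exists\bar x\,\theta(\bar x)$ of $\neg\psi$, a tuple $\bar a$, and a string $\sigma\notin U_Q$ such that $\{f\in P:\mc M_f\models\theta(\bar a)\}$ is dense in $P$ above $\sigma$. Lengthen $\sigma$, staying outside $U_Q$, so that $\bar a$ lies in summands $\tau$ with $|\tau|\leq|\sigma|$. These summands are identical for all $f\succ\sigma$. Write $\theta=\bigwedge_j\theta_j$, with the $\theta_j$ uniformly $X$-computable and of levels below $\kappa$. We claim that
\begin{equation}\label{eq:baire}
n\notin Q\iff\forall j\ \exists\rho\succeq\sigma n\ \ \mc M_{\rho q^\omega}\models\theta_j(\bar a).
\end{equation}
The right side is $\Pi^0_\kappa(X)$, so this will finish the proof.

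If $n\in Q$, then the structures $(\mc M_f,\bar a)$ with $f\succ\sigma n$ are all isomorphic, by the proof of Lemma~\ref{lem:open}. They satisfy $\psi$, so some one $\theta_j(\bar a)$ fails in all of them.

If $n\notin Q$, fix $j$ and a computable $\beta\geq1$ with $\theta_j\in\Pinf\beta$. The set
\[\{m:\mc C_\nu\equiv_\beta\mc G\text{ for all }\nu\succeq\sigma nm\}\]
is hyperarithmetic and contains $Q$. Since $Q$ is not hyperarithmetic, this set contains some $m\notin Q$. Put $\rho=\sigma nm$, and use density to choose $f\succ\rho$ with $\mc M_f\models\theta(\bar a)$. The $\tau$th summands of $\mc M_f$ and $\mc M_{\rho q^\omega}$ are identical unless $\tau$ properly extends $\rho$. In that case both are $\equiv_\beta\mc G$ and neither meets $\bar a$. Playing the back-and-forth game in each summand separately gives $(\mc M_f,\bar a)\equiv_\beta(\mc M_{\rho q^\omega},\bar a)$. So $\mc M_{\rho q^\omega}\models\theta_j(\bar a)$, which proves \eqref{eq:baire}.
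\end{proof}

\subsection{The sufficient oracles}
We use three classical jump inversion theorems in relativized form. If $C\geq_TB'$, there is $Y\geq_TB$ with $Y'\equiv_TC$ (Friedberg), and $Y$ can be chosen to be a minimal cover of $B$ (Cooper \cite{Coo}). For each $Y$ there is $X$ with $Y\leq_TX<_TY'$ and $X'\equiv_TY''$ (Sacks \cite{Sac}).

\begin{proof}[Proof of Corollary~\ref{cor:oracles}]
Write $\eta=\lambda+n$ with $\lambda$ zero or a limit. By Theorem~\ref{thm:A}, $X$ is sufficient exactly when $s_X(\eta)=\eta$. This means that
\[\Pi^0_{2\eta}\subseteq\Sigma^0_\eta(X)\quad\text{and}\quad\Pi^0_{2\xi}\subseteq\Pi^0_\xi(X)\text{ for }\lambda<\xi\leq\eta.\]
Now $\Pi^0_1(A)\subseteq\Pi^0_1(Z)$ if and only if $A\leq_TZ$, and $\Pi^0_1(A)\subseteq\Sigma^0_1(Z)$ if and only if $A'\leq_TZ$. This gives (1) and (2), since the condition for $\xi=\eta$ follows from the first inclusion. It also shows that $s_X(1)=1$ exactly when $X\geq_T\zero''$, and that $s_X(1)\leq2$ exactly when $X'\geq_T\zero''$. So the witness for the first row at $\eta=1$ gives (3).

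For (4), let $B=\zero'$ if $\eta$ is finite and $B=\emptyset$ otherwise. By (1) and (2), every sufficient oracle computes $B$, but $B$ is not sufficient. For $X\geq_TB$, sufficiency depends only on the degree of $X'$, and it holds if $X'\geq_T\mc O$.

The set $C=\zero^{(\gamma(\eta+1))}$ computes $B'$ and satisfies the conditions in (1) or (2). Take $Y\geq_TB$ with $Y'\equiv_TC$, and then $X$ with $Y\leq_TX<_TC$ and $X'\equiv_TC'$. This $X$ is sufficient.

Finally, take minimal covers of $B$ with jumps $\mc O$ and $\mc O'$. They are distinct, and both are sufficient. A least sufficient degree would lie above $B$ and below both, so it would be the degree of $B$, which is impossible. When $\eta$ is infinite, these covers are minimal degrees.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Let $X$ be a minimal cover of $\zero''$ with $X'\equiv_T\mc O$. By Corollary~\ref{cor:oracles}, $X$ is sufficient at every computable $\eta\geq1$. So Theorem~\ref{thm:A} and Lemma~\ref{lem:limit} cover all computable Scott ranks. Also, $\omega_1^X=\omega_1^{\mc O}>\kappa$ and $\Sigma^1_1\subseteq\Sigma^0_2(X)$, so Theorem~\ref{thm:C} covers the non-computable ranks. The last assertion follows from Corollary~\ref{cor:oracles}(3).
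\end{proof}

\end{document}
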